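\documentclass[11pt,letterpaper]{amsart}

\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title[The Erd\H{o}s--S\'ark\"ozy product-density problem]{A simpler solution to the Erd\H{o}s--S\'ark\"ozy product-density problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Split the positive integers into two color classes, and form all products of two numbers from the same class. Can the lower density of these products be made arbitrarily small? Erd\H{o}s and S\'ark\"ozy asked this in 1990, and Campbell recently proved that it can. We give a short, self-contained proof. An integer is colored by the parity of the number of divisors of a suitable square that lie below it. The monochromatic products up to that square then fall into a few multiplication tables, and one application of the Cauchy--Schwarz inequality shows that these tables have few distinct entries.
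\end{abstract}

\maketitle

\section{Introduction}

Ramsey theory on the integers asks which sums and products survive every finite coloring of $\mathbb{N}$. For sums, Erd\H{o}s, S\'ark\"ozy and S\'os \cite{ESS} proved a conjecture of Roth by showing that almost every even integer is a sum of two distinct integers of one color. Erd\H{o}s and S\'ark\"ozy \cite{ES90,ES93} then turned to products and left open the following problem, which is also recorded by Guy \cite[p.~204]{Guy}.

Call $n$ a \emph{monochromatic product} if $n=ab$ for positive integers $a$ and $b$, possibly equal, of the same color. Given $\varepsilon>0$, is there a $2$-coloring of $\mathbb{N}$ whose monochromatic products have lower asymptotic density less than $\varepsilon$? It was shown in \cite{ES90} that this lower density is always positive, and that it can be made arbitrarily small with three colors. It was also shown there that the monochromatic products up to a single prescribed $N$ can number $o(N)$. The difficulty is to make one $2$-coloring work for infinitely many $N$.

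Campbell \cite{Campbell} answered the question affirmatively, in work based on interactions with GPT-6 Astra Pro. We give a simpler proof of the same theorem. The following example shows the mechanism.

\begin{example}
The divisors of $100$ other than $1$ and $100$ are $2,4,5,10,20,25,50$. Color $1,2,\ldots,100$ by starting with red and changing color just after each of these divisors:
\[
\text{red: } 1,\,2,\,5,\,11\text{--}20,\,26\text{--}50;
\qquad
\text{blue: } 3,\,4,\,6\text{--}10,\,21\text{--}25,\,51\text{--}100.
\]
Suppose that $a\le b$ have the same color and that $ab\le100$. If $a\le2$, then $b\le50$. If $a\in\{3,4\}$, then $b\le25$. If $a=5$, then $b\le20$. Otherwise $b\le10$. So every monochromatic product up to $100$ appears in a multiplication table of shape $2\times50$, $4\times25$, $5\times20$ or $10\times10$.
\end{example}

Our outline is Campbell's: change color at a sparse set of points that is symmetric under $x\mapsto N/x$ for infinitely many $N$, and add up the losses caused by these points. Summing small densities over widely separated scales goes back to Besicovitch \cite{Besicovitch}. We replace each of the three steps of the proof in \cite{Campbell}.

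\begin{enumerate}[label=(\alph*)]
\item \emph{The coloring.} Campbell builds a set of irrational points by repeated reflection and establishes its properties inductively. We use the divisors of a square, which are automatically symmetric and odd in number.

\item \emph{The reduction.} Campbell discards the products up to $\theta N$ and shows, in two cases, that each remaining one has a divisor in an interval $[\theta s,s]$. We cover all the products by multiplication tables using one parity count, with no cutoff $\theta$ and no cases.

\item \emph{The estimate.} Campbell counts integers with a divisor in $[\theta s,s]$ using a variance estimate, a separate bound for repeated prime factors, three cases and a harmonic sum. We use the Cauchy--Schwarz inequality once, with periodic weights whose means come from the Chinese remainder theorem.
\end{enumerate}

That multiplication tables have few distinct entries was discovered by Erd\H{o}s \cite{Erdos55}, and Ford \cite{Ford} has obtained far sharper estimates than we need. Thus the statement of Lemma~\ref{lem:table} below is classical, although we prove it in full. Its proof uses Erd\H{o}s's observation that a typical product has too many prime factors, together with the standard device of weights exponential in the number of prime factors (see \cite{HT}). The parity of the number of divisors below a given bound was studied, for a different purpose, in \cite{FLPS}.

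\section{Main construction}

For $\mathcal{A}_1,\mathcal{A}_2\subseteq\mathbb{N}$, let $P(\mathcal{A}_1,\mathcal{A}_2)$ be the set of products $ab$ with $a,b\in\mathcal{A}_1$ or $a,b\in\mathcal{A}_2$. For $x,y\in\mathbb{N}$, let
\[
T(x,y)=\{ab : a,b\in\mathbb{N},\ a\le x,\ b\le y\}
\]
be the set of entries of the $x\times y$ multiplication table. The letter $p$ denotes a prime, and $\Omega(n)$ is the number of prime factors of $n$, counted with multiplicity. The only fact about the distribution of primes needed for the theorem is Euler's result that $\sum_p 1/p$ diverges.

\begin{lemma}\label{lem:table}
For each $\eta>0$ there is a $Q$ such that $|T(x,y)|\le\eta xy$ for all integers $x,y\ge Q$.
\end{lemma}

\begin{proof}
Choose a squarefree $Q$ for which $L=\sum_{p\mid Q}1/p$ is so large that $8e^{1-L/6}\le\eta^2$. Put
\[
f(n)=(2/3)^{\Omega(\gcd(n,Q))},
\qquad
g(n)=(3/2)^{\Omega(\gcd(n,Q^2))}.
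\]
Since $\gcd(a,Q)\gcd(b,Q)$ divides $\gcd(ab,Q^2)$, we have
\begin{equation}\label{eq:weights}
1/g(ab)\le f(a)f(b).
\end{equation}

The functions $f$ and $g$ have periods $Q$ and $Q^2$. By the Chinese remainder theorem, their means over a period are
\begin{align*}
\bar f&=\prod_{p\mid Q}\Bigl(1-\frac1{3p}\Bigr)\le e^{-L/3},\\
\bar g&=\prod_{p\mid Q}\Bigl(1+\frac1{2p}+\frac3{4p^2}\Bigr)\le e^{1+L/2}.
\end{align*}
Here the factor of $g(n)$ at $p$ is $1$, plus $1/2$ if $p\mid n$, plus a further $3/4$ if $p^2\mid n$. The inequalities use $1+t\le e^t$ and $\sum_p p^{-2}<1$.

Let $x,y\ge Q$ and $T=T(x,y)$. By the Cauchy--Schwarz inequality and \eqref{eq:weights},
\[
|T|^2\le\Bigl(\sum_{n\in T}\frac1{g(n)}\Bigr)\Bigl(\sum_{n\in T}g(n)\Bigr)
\le\Bigl(\sum_{a\le x}f(a)\Bigr)\Bigl(\sum_{b\le y}f(b)\Bigr)\Bigl(\sum_{n\le xy}g(n)\Bigr).
\]
Each of the last three sums contains a full period, so extending it to a whole number of periods at most doubles its length. Hence
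\[
|T|^2\le(2x\bar f)(2y\bar f)(2xy\bar g)\le 8e^{1-L/6}(xy)^2\le(\eta xy)^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:parity}
Let $N>1$ be a perfect square, and let $c_N(n)$ be the number of divisors $d$ of $N$ with $1<d<n$. If $a,b\in\mathbb{N}$ satisfy $ab\le N$ and $c_N(a)\equiv c_N(b)\pmod 2$, then $ab\in T(d,N/d)$ for some divisor $d$ of $N$ with $1<d\le\sqrt N$.
\end{lemma}

\begin{proof}
Let $D$ be the set of divisors of $N$ other than $1$ and $N$. The involution $d\mapsto N/d$ of $D$ has exactly one fixed point, so $|D|$ is odd. Exactly $c_N(a)$ members of $D$ satisfy $d<a$, and exactly $c_N(b)$ satisfy $N/d<b$. No member satisfies both inequalities, since $ab\le N$. As $c_N(a)+c_N(b)$ is even, some $d\in D$ satisfies neither. Then $a\le d$ and $b\le N/d$, so $ab\in T(d,N/d)=T(N/d,d)$. The smaller of $d$ and $N/d$ is the required divisor.
\end{proof}

The two lemmas combine to give the main result.

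\begin{theorem}[Campbell \cite{Campbell}]\label{thm:main}
Let $\varepsilon>0$. Then $\mathbb{N}$ can be partitioned into two classes $\mathcal{A}_1$ and $\mathcal{A}_2$ with
\[
\liminf_{N\to\infty}\frac{|P(\mathcal{A}_1,\mathcal{A}_2)\cap[1,N]|}{N}<\varepsilon.
\]
\end{theorem}

\begin{proof}
We choose primes $q_1,q_2,\ldots$ in turn, writing $N_0=1$ and $N_j=(q_1\cdots q_j)^2$. By Lemma~\ref{lem:table}, we may take $q_i>N_{i-1}$ so large that
\begin{equation}\label{eq:choice}
|T(x,y)|\le\varepsilon\,6^{-i}xy\qquad\text{whenever } x,y\ge q_i.
\end{equation}
Let $c(n)$ be the number of integers $d$ with $1<d<n$ that divide at least one $N_j$, and set
\[
\mathcal{A}_1=\{n\in\mathbb{N}: c(n)\text{ is even}\},
\qquad
\mathcal{A}_2=\{n\in\mathbb{N}: c(n)\text{ is odd}\}.
\]

Fix $j\ge1$ and put $N=N_j$. The primes $q_{j+1},q_{j+2},\ldots$ all exceed $N$, so $c(n)=c_N(n)$ for $n\le N$. Lemma~\ref{lem:parity} therefore gives
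\[
P(\mathcal{A}_1,\mathcal{A}_2)\cap[1,N]\subseteq\bigcup_{\substack{d\mid N\\ 1<d\le\sqrt N}}T(d,N/d).
\]
For each $i\le j$, exactly $2\cdot3^{i-1}$ divisors of $N$ have largest prime factor $q_i$. If such a divisor $d$ occurs in the union, then $N/d\ge d\ge q_i$, so its table has at most $\varepsilon\,6^{-i}N$ entries by \eqref{eq:choice}. Thus
\[
|P(\mathcal{A}_1,\mathcal{A}_2)\cap[1,N]|\le\sum_{i=1}^{j}2\cdot3^{i-1}\,\varepsilon\,6^{-i}N<\frac{2\varepsilon}{3}N.
\]
Since $N_j\to\infty$, the lower density is at most $2\varepsilon/3$.
\end{proof}

\begin{example}
With $\mathcal{A}_1$ red and $\mathcal{A}_2$ blue, the coloring begins
\[
\underbrace{1,\ldots,q_1}_{\text{red}},\quad
\underbrace{q_1+1,\ldots,q_1^2}_{\text{blue}},\quad
\underbrace{q_1^2+1,\ldots,q_2}_{\text{red}},\quad
\underbrace{q_2+1,\ldots,q_1q_2}_{\text{blue}}.
\]
As in \cite{Campbell}, the first block is very long. Take $Q$ in Lemma~\ref{lem:table} to be the product of the primes up to $z$, so that $L\ge\log\log z-1$ and $Q\le z^z$. With Bertrand's postulate, this allows $\log\log q_1=O(\varepsilon^{-12})$ as $\varepsilon\to0$. Campbell's construction has $O(\varepsilon^{-2})$ in the corresponding place. These sizes play no part in the theorem, and we have not tried to reduce them.
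\end{example}

\section{Conclusion}

Theorem~\ref{thm:main} follows from two facts: a square has an odd number of divisors, and a large multiplication table has few distinct entries. Some form of the second fact is contained in the theorem itself. Indeed, if there are at most $\varepsilon N$ monochromatic products up to $N$, then one color class contains at least half of the positive integers up to $\sqrt N$, and these integers have at most $\varepsilon N$ pairwise products.

We end with a quantitative question. Suppose that $1$ is red and that $m$ is the least blue integer. Multiplying the red integers up to $N/m$ by $1$, or the blue ones by $m$, shows that the monochromatic products have lower density at least $1/(2m)$. How large must $m$ be, in terms of $\varepsilon$, for this lower density to be less than $\varepsilon$?

\subsection*{AI disclosure}
The arguments and the text of this paper were produced by an AI system, starting from \cite{Campbell}.

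\end{document}
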